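\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator*{\osc}{osc}

\title[Optimal ranges and moduli for parabolic equations]{Optimal ranges and moduli of continuity for fully nonlinear parabolic equations with mixed-norm sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study interior estimates for viscosity solutions of
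\begin{equation}\label{Eq}\tag{Eq}
u_t-F(D^2u,Du,X,t)=f(X,t)\quad\text{in } Q_1
\end{equation}
in terms of the $L^q_tL^p_X$ norm of $f$. Let $\kappa=\frac np+\frac2q<2$. We extend the H\"older, Log-Lipschitz and gradient estimates of da Silva and Teixeira to every pair $(p,q)$ for which solutions of Pucci's equation have any a priori modulus of continuity. In one space dimension, with ellipticity constants $\lambda<\Lambda$, these are exactly the pairs with
\[
(p-1)\big(\min\{p,q\}-1\big)>\Big(\frac{\sqrt\Lambda-\sqrt\lambda}{\sqrt\Lambda+\sqrt\lambda}\Big)^2 .
\]
In every dimension, when $\kappa\le1$ the range is determined by $p$ alone. At $\kappa=1$ we replace the Log-Lipschitz modulus by the optimal one, $|X|(\log\frac1{|X|})^{1-1/q}+|t|^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a parabolic equation is how the integrability of the source controls the continuity of solutions. For the heat equation $u_t-\Delta u=f$, with $f\in L^{p,q}:=L^q_tL^p_X$, the answer is governed by the scaling exponent
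\[
\kappa:=\frac np+\frac2q .
\]
The fully nonlinear theory rests on Krylov's maximum principle \cite{K76} and the Krylov--Safonov estimates \cite{KS}. It was developed by Wang \cite{W} and by Crandall, Kocan and \'Swi\k{e}ch \cite{CKS} for $f\in L^P$, $P>n_P$. Here $n_P\in[\frac{n+2}2,n+1)$ depends on the ellipticity and originates in \cite{FS,E}.

Under the standing assumption $\min\{p,q\}>n_P$, da Silva and Teixeira \cite{dST} proved that solutions of \eqref{Eq} are H\"older continuous with exponent $2-\kappa$ if $\kappa>1$, are Log-Lipschitz if $\kappa=1$, and have a H\"older continuous gradient if $\kappa<1$. We ask for which $(p,q)$ these conclusions hold, and whether the borderline modulus is optimal.

Maximum principles in mixed norms go back to Nazarov. Krylov proved them for $\frac{d_0}p+\frac1q\le1$, with a non-explicit $d_0<n$ and with the order of integration reversed when $q>p$; see \cite{K21} and its references. The optimal exponents for elliptic equations were recently found by Chen, Trudinger and Wang \cite{CTW} and by Hung and Wu \cite{HW}. The closest parabolic result is due to Dong and Li \cite{DL}. Put
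\[
\varrho:=\frac{\sqrt\Lambda-\sqrt\lambda}{\sqrt\Lambda+\sqrt\lambda}.
\]
For $n=1$ and $p=q$, they show that the maximum principle fails if $p\le1+\varrho$, and that it holds if $p>2-c\sqrt{\lambda/\Lambda}$ for a small constant $c$.

We call $(p,q)$ \emph{admissible} if $\kappa<2$ and the linear maximum principle holds in $L^{p,q}$, uniformly in the coefficients. Our first result is that the classification by $\kappa$ holds for all admissible pairs, while for the other pairs Pucci's equation has no a priori modulus of continuity (Theorems \ref{t:reg} and \ref{t:log}). If $\kappa\le1$ or $q\ge p$, admissibility depends on $p$ alone (Theorem \ref{t:range}). In particular, the assumption $q>n_P$ can be dropped from the Log-Lipschitz and gradient estimates.

At $\kappa=1$ the Log-Lipschitz modulus can be improved. The logarithm has power $1-\frac1q$ in space and is absent in time (Theorem \ref{t:log}). This is optimal even for the heat equation.

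Our main result, Theorem \ref{t:one}, gives the whole range explicitly for $n=1$, including the endpoints. If $\lambda<\Lambda$, the pair $(p,q)$ is admissible if and only if
\begin{equation}\label{e:range}
\kappa<2\qquad\text{and}\qquad(p-1)\big(\min\{p,q\}-1\big)>\varrho^2 .
\end{equation}
For $q<p$ this region is strictly larger than the one obtained by interpolating the best unmixed estimate with the trivial $L^{\infty,1}$ estimate. The table summarizes the comparison.

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
& \cite{dST} & This paper\\ \hline
Range for $\kappa\le1$ & $\min\{p,q\}>n_P$ & iff $(p,\infty)$ is admissible\\ \hline
Range for $1<\kappa<2$ & $\min\{p,q\}>n_P$ & iff $(p,q)$ is admissible\\ \hline
Range for $n=1$ & $\min\{p,q\}>n_P$ & iff \eqref{e:range} holds\\ \hline
Modulus in $X$ at $\kappa=1$ & $r\log\frac1r$ & $r(\log\frac1r)^{1-1/q}$\\ \hline
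Modulus in $t$ at $\kappa=1$ & $r^{1/2}\log\frac1r$ & $r^{1/2}$\\ \hline
\end{tabular}
\end{table}

For $n\ge2$ we do not obtain a formula like \eqref{e:range}: the threshold in $p$ is not computed, and for $q<p$, $\kappa>1$, we give only a sufficient condition for admissibility. The BMO case of \cite{dST} is not treated.

Sections \ref{s:reg} and \ref{s:log} use Caffarelli's compactness method \cite{C}, as in \cite{dST}. We sum the source over scales as in the potential estimates of Daskalopoulos, Kuusi and Mingione \cite{DKM}, and obtain a modulus of Brezis--Wainger type \cite{BW}. The main new argument is in Section \ref{s:one}. There we construct a Lyapunov function by minimizing an action built from Burkholder's function \cite{B} and a monotone weight in time.

\section{Definitions and preliminary results}

Let $\cM^\pm$ be Pucci's operators with constants $0<\lambda\le\Lambda$. We assume that $F$ is measurable in $(X,t)$, that $F(0,0,X,t)=0$, and that
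\[
\cM^-(M-N)-\upsilon|Z-W|\le F(M,Z,X,t)-F(N,W,X,t)\le\cM^+(M-N)+\upsilon|Z-W|.
\]
We write $Q_r(X_0,t_0)=B_r(X_0)\times(t_0-r^2,t_0]$ and, for $1\le p,q\le\infty$,
\[
\|f\|_{L^{p,q}}=\big\|\,\|f(\cdot,t)\|_{L^p}\big\|_{L^q},\qquad \cN:=\|u\|_{L^\infty(Q_1)}+\|f\|_{L^{p,q}(Q_1)} .
\]
Fix $P\in(n_P,\infty)$. Solutions are $L^P$-viscosity solutions in the sense of \cite{CKS}, and sources lie in $L^P$. This last requirement is only qualitative. No constant depends on $\|f\|_{L^P}$, so the estimates pass to uniform limits of solutions with truncated sources. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\upsilon$ and the exponents involved.

Let $\alpha_0\in(0,1]$ be an exponent for which solutions of the constant coefficient equations $h_t=\mathfrak F(D^2h)$ in this class have universal interior $C^{1+\alpha_0,\frac{1+\alpha_0}2}$ estimates \cite{W}. The oscillation of the coefficients on $Q=Q_r(X_0,t_0)$ is
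\[
\Theta_F(Q):=\frac1{|Q|}\int_Q\sup_{M\ne0}\frac{|F(M,0,X,t)-F(M,0,X_0,t_0)|}{\|M\|}\,dX\,dt ,
\]
and $\Theta_F$ is its supremum over all such $Q\subset Q_1$.

A \emph{coefficient} is a smooth symmetric matrix field $a$ on $\R^{n+1}$ with $\lambda I\le a\le\Lambda I$. The \emph{potential} of a bounded $f\ge0$ in a cylinder is the solution of $z_t-\operatorname{tr}(aD^2z)=f$ that vanishes on the parabolic boundary.

\begin{definition}
A pair $(p,q)$ with $\kappa<2$ is \emph{admissible} if there is $C$ such that the potential in $Q_1$ satisfies $\sup z\le C\|f\|_{L^{p,q}(Q_1)}$ for every coefficient and every bounded $f\ge0$.
\end{definition}

By Krylov's $L^{n+1}$ maximum principle, it suffices to test such inequalities on smooth, compactly supported $f$.

\begin{lemma}\label{l:bar}
Let $(p,q)$ be admissible and $f\ge0$. If $\varepsilon:=\|f\|_{L^{p,q}(Q_1)}+\upsilon$ is small enough, there is $z\in C(\overline{Q_1})\cap W^{2,1,P}_{\rm loc}$ with
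\[
z_t-\cM^+(D^2z)-\upsilon|Dz|\ge f,\qquad0\le z\le C\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $y\ge0$ be the strong solution of $y_t-\cM^+(D^2y)=2f+\upsilon^2/(4\lambda)$ with zero boundary values \cite[Section 2]{CKS}. We claim that $y\le C\varepsilon$. By the $L^P$ maximum principle we may truncate $f$. Then $y\in W^{2,1,n+1}_{\rm loc}$ solves a linear equation with a measurable matrix $a$. Mollifying $a$ produces an error that tends to zero in $L^{n+1}_{\rm loc}$. Krylov's maximum principle on slightly smaller cylinders and admissibility give the claim.

Put $z=1-e^{-y}$, which lies in $W^{2,1,P}_{\rm loc}$ by the Gagliardo--Nirenberg inequality. If $y\le\log2$, then
\[
z_t-\cM^+(D^2z)-\upsilon|Dz|\ge e^{-y}\Big(2f+\frac{\upsilon^2}{4\lambda}+\lambda|Dy|^2-\upsilon|Dy|\Big)\ge f.\qedhere
\]
\end{proof}

\begin{lemma}[Approximation]\label{l:app}
Let $(p,q)$ be admissible and $0<\alpha<\alpha_0$. There are universal $\eta,C>0$ and $\theta\in(0,\frac12)$ with the following property. Suppose that $|u|\le1$ and $|u_t-F(D^2u,Du,X,t)|\le f$ in $Q_1$ in the viscosity sense, and that
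\[
\max\{\|f\|_{L^{p,q}(Q_1)},\ \upsilon,\ \Theta_F(Q_1)\}\le\eta .
\]
Then $\sup_{Q_\theta}|u-\ell|\le\theta^{1+\alpha}$ for an affine function $\ell(X)$ with $|D\ell|\le C$.
\end{lemma}

\begin{proof}
Take $u_j,F_j,f_j$ as in the statement, with $\eta_j\to0$. Lemma \ref{l:bar} gives $z_j\ge0$, tending to zero uniformly, such that $u_j-z_j$ is a subsolution and $u_j+z_j$ is a supersolution of $v_t=F_j(D^2v,Dv,X,t)$.

On any $Q_r(X_0,t_0)\subset Q_1$, the functions $u_j+z_j-\inf u_j$ and $\sup u_j-u_j+z_j$ are nonnegative supersolutions of $v_t-\cM^-(D^2v)+|Dv|=0$. The weak Harnack inequality \cite{W} yields
\[
\osc_{Q_{r/4}(X_0,t_0)}u_j\le(1-c)\osc_{Q_r(X_0,t_0)}u_j+\sup z_j .
\]
Hence, along a subsequence, $u_j$ converges uniformly in $Q_{1/2}$ to a continuous $h$, and $F_j(\cdot,0,0,0)\to\mathfrak F$ locally uniformly. By stability \cite[Section 6]{CKS}, $h_t=\mathfrak F(D^2h)$. So $\ell=h(0,0)+Dh(0,0)\cdot X$ satisfies $|D\ell|\le C$ and $\sup_{Q_\theta}|h-\ell|\le C\theta^{1+\alpha_0}$. If $\theta$ is fixed with $C\theta^{\alpha_0-\alpha}\le\frac12$, the conclusion holds for large $j$. Thus there is no sequence of counterexamples.
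\end{proof}

\section{Optimal range of exponents}

We first separate admissibility from the scaling condition $\kappa<2$. Put
\[
\cC_r=B_r\times(-r^2,r^2),\qquad\cD_r=B_{r/4}\times(r^2/16,r^2/8).
\]
We say that $\mathrm W(p,q)$ holds if all potentials in $\cC_1$ satisfy
\[
\inf_{\cD_1}z\le C\|f\|_{L^{p,q}(\cC_1)},
\]
with $C$ independent of $a$ and $f$. This property persists when $p$ or $q$ increases. The next proof adapts a telescoping argument of Hung and Wu \cite{HW}, inspired by \cite{FS}.

\begin{lemma}\label{l:tel}
If $\kappa<2$, then $(p,q)$ is admissible if and only if $\mathrm W(p,q)$ holds.
\end{lemma}

\begin{proof}
Necessity follows by scaling and comparison. Conversely, extend $f$ by zero, move a given point of $Q_1$ to the origin, and let $z_r$ be the potential in $\cC_r$. The function $z_r-z_{r/2}\ge0$ solves the homogeneous equation in $\cC_{r/2}$. By the Harnack inequality,
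\[
z_r(0,0)-z_{r/2}(0,0)\le C\inf_{\cD_r}z_r\le Cr^{2-\kappa}\|f\|_{L^{p,q}} .
\]
Since $z_r(0,0)\le r^2\sup f$, summing over dyadic $r$ bounds $z_2(0,0)$, which dominates the original potential.
\end{proof}

\begin{lemma}\label{l:shift}
If $p<\infty$ and $(p,\infty)$ is admissible, then $\mathrm W(p,p)$ holds.
\end{lemma}

\begin{proof}
Let $0\le f\in C_c^\infty(\cC_1)$ have potential $z$ with $\inf_{\cD_1}z=1$. Place copies of $(\cC_1,a,f)$ with centers $(4j,\,4i+4j_1/m)$, for $j\in\mathbb Z^n$ and $i\in\mathbb Z$. Extend the coefficient smoothly between the copies, and let $\bar f$ be the sum of the sources. Summing over $m$ consecutive values of $j_1$ produces a Riemann sum in time. Hence, for $m$ large and all $R\ge m$,
\[
\sup_{X_0,t}\|\bar f(\cdot,t)\|_{L^p(B_R(X_0))}\le CR^{n/p}\|f\|_{L^p(\cC_1)} .
\]
Let $\zeta$ solve the Cauchy problem with source $\bar f$ and $\zeta(\cdot,0)=0$. For each $j$ there is a copy centered at a time in $[1,5]$, and $\zeta\ge1$ on the corresponding copy of $\cD_1$. The weak Harnack inequality gives $\zeta(\cdot,7)\ge c$. Repeating the argument with $\zeta-c$, and so on, gives $\zeta(\cdot,7k)\ge ck$.

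Let $T=7k$ be large, $R^2=4n\Lambda T$, and $S=\sup_{t\le T}\zeta$. By comparison and admissibility, in $B_R(X_0)\times(0,T]$,
\[
\zeta\le CR^2\|f\|_{L^p}+SR^{-2}\big(|X-X_0|^2+2n\Lambda t\big).
\]
Taking $X=X_0$ gives $S\le CT\|f\|_{L^p}+S/2$. Since $S\ge ck$, the norm $\|f\|_{L^p}$ has a universal positive lower bound.
\end{proof}

Let $\mathcal I$ be the set of $p$ for which $(p,\infty)$ is admissible. It is an interval containing $(n_P,\infty]$.

\begin{theorem}\label{t:range}
Let $\kappa<2$.
\begin{enumerate}
\item If $p\ge p_0$ and $\frac{p_0-1}p+\frac1q\le1$ for some finite $p_0\in\mathcal I$, then $(p,q)$ is admissible.
\item If $q\ge p$ or $\kappa\le1$, then $(p,q)$ is admissible if and only if $p\in\mathcal I$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) it suffices to prove $\mathrm W(p,q)$. Since $\mathrm W(\infty,1)$ holds by comparison, we may assume $p<\infty$ and $\frac{p_0-1}p+\frac1q=1$. Let $\|f\|_{L^{p,q}}=1$ and $\mu(t)=\|f(\cdot,t)\|_{L^p}^q$. Then
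\[
\int_{\{f>\mu(t)\}}f^{p_0}\,dX\le\mu(t)^{p_0-p+p/q}=\mu(t),\qquad\int\mu\,dt=1 .
\]
Apply Lemma \ref{l:shift} to $f\mathbf 1_{\{f>\mu\}}$. The rest of $f$ has potential at most $1$.

In (2), necessity follows from H\"older's inequality. For sufficiency, use (1) with $p_0=p$ if $p\le q$ and $p<\infty$. In the remaining cases $p\ge n+2$, and we take $p_0=n+1$.
\end{proof}

\section{Optimal $C^{\alpha,\frac\alpha2}$ and $C^{1+\sigma,\frac{1+\sigma}2}$ regularity}\label{s:reg}

One iteration serves all three regimes.

\begin{lemma}\label{l:it}
Let $(p,q_0)$ be admissible, $q\ge q_0$, $\sigma\le1-\frac np-\frac2q$, and $\max\{\sigma,0\}<\alpha<\alpha_0$. There are universal $\eta,\theta,r_0,C$ with the following property. Let $u$ solve \eqref{Eq} with $\Theta_F\le\eta$. Center all cylinders at a point of $Q_{1/2}$, and put
\[
r_k=\theta^kr_0,\qquad\varphi_k=r_k^{1-\frac np-\frac2{q_0}}\|f\|_{L^{p,q_0}(Q_{r_k})}.
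\]
Then there are affine functions $\ell_k(X)$, with $\ell_0=0$, and numbers $d_k$ such that
\begin{gather}
\sup_{Q_{r_k}}|u-\ell_k|\le r_kd_k,\qquad|D\ell_{k+1}-D\ell_k|\le Cd_k,\qquad d_k\le C\cN r_k^\sigma,\label{e:it1}\\
d_k\le\theta^\alpha d_{k-1}+C\varphi_k+Cr_k\sum_{j<k}d_j\qquad(k\ge1).\label{e:it2}
\end{gather}
\end{lemma}

\begin{proof}
Assume $\cN>0$. Take $\eta,\theta$ from Lemma \ref{l:app} for $(p,q_0)$, and $r_0\le\frac12$ with $\upsilon r_0\le\eta$. Define inductively
\[
d_0=\frac{\cN}{r_0}+\frac{\varphi_0}\eta,\qquad d_k=\theta^\alpha d_{k-1}+\frac{\varphi_k+|B_1|^{1/p}\upsilon r_k|D\ell_k|}\eta .
\]
The function $(u-\ell_k)/(r_kd_k)$, rescaled from $Q_{r_k}$ to $Q_1$, satisfies the hypotheses of Lemma \ref{l:app} with source $r_k(|f|+\upsilon|D\ell_k|)/d_k$. That lemma produces $\ell_{k+1}$. This proves the first two bounds in \eqref{e:it1}, and \eqref{e:it2} with a constant independent of $r_0$.

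H\"older's inequality gives $\varphi_k\le\cN r_k^\sigma$. Since $\sigma<1$, we also have $r_k\sum_{j<k}r_j^\sigma\le2r_0r_k^\sigma$. If $r_0$ is so small that $\theta^{\alpha-\sigma}+2Cr_0<1$, the last bound in \eqref{e:it1} follows by induction.
\end{proof}

\begin{theorem}\label{t:reg}
Let $(p,q)$ be admissible, and let $u$ solve \eqref{Eq} with $\Theta_F$ universally small.
\begin{enumerate}
\item If $1<\kappa<2$, then $\|u\|_{C^{2-\kappa,\frac{2-\kappa}2}(Q_{1/2})}\le C\cN$.
\item If $\kappa<1$, then $\|u\|_{C^{1+\sigma,\frac{1+\sigma}2}(Q_{1/2})}\le C\cN$ for $\sigma\in(0,\alpha_0)\cap(0,1-\kappa]$.
\end{enumerate}
Conversely, suppose that $\kappa<2$ and $(p,q)$ is not admissible. Then for every $r\in(0,1)$ there is a solution of $u_t-\cM^+(D^2u)=f$ in $Q_1$, with $f$ smooth, such that $\cN\le2$ and $\osc_{Q_r}u=1$.
\end{theorem}

\begin{proof}
Use Lemma \ref{l:it} with $q_0=q$. In (1), take $\sigma=1-\kappa<0$. Then $|D\ell_k|\le C\cN r_k^{1-\kappa}$, and so $\osc_{Q_{r_k}}u\le C\cN r_k^{2-\kappa}$. In (2), the $\ell_k$ converge to an affine $\ell$ with $|D\ell|\le C\cN$ and $\sup_{Q_{r_k}}|u-\ell|\le C\cN r_k^{1+\sigma}$. Both estimates follow, because the center is arbitrary.

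If $(p,q)$ is not admissible, scaling gives a coefficient and $0\le f\in C_c^\infty(Q_r)$ whose potential in $Q_r$ satisfies $\sup z>\|f\|_{L^{p,q}}$. Solve Pucci's equation in $Q_1$ with this source and zero boundary values. The solution dominates $z$, vanishes for $t\le-r^2$, and attains its maximum in $\overline{Q_r}$. Divide by this maximum.
\end{proof}

\begin{remark}
In \cite{dST} the oscillation is normalized by $\|M\|+1$, and its smallness, although stated on $Q_1$, is used at every scale. With that normalization our proofs give the same estimates with $\cN+1$ in place of $\cN$, since Hessians are then rescaled by factors $d_k/r_k\ge1$.
\end{remark}

\section{Optimal Log-Lipschitz type estimates}\label{s:log}

\begin{theorem}\label{t:log}
Let $\kappa=1$ and $p\in\mathcal I$; for instance, $p>n_P$. If $u$ solves \eqref{Eq} with $\Theta_F$ universally small, then in $Q_{1/2}$
\[
|u(X,t)-u(X_0,t_0)|\le C\cN\Big(|X-X_0|\Big(\log\frac2{|X-X_0|}\Big)^{1-\frac1q}+|t-t_0|^{\frac12}\Big).
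\]
\end{theorem}

\begin{proof}
There is $q_0<q$ such that $(p,q_0)$ is admissible. If $q>p$, this follows from Theorem \ref{t:range}(2). If $q\le p$, then $p\ge n+2$, and it follows from Theorem \ref{t:range}(1) with $p_0=n+1$.

Apply Lemma \ref{l:it} at $(X_0,t_0)$ with $\sigma=0$. Since $d_k\le C\cN$ and $\ell_k$ does not depend on time, we have $|u(X_0,t)-u(X_0,t_0)|\le C\cN|t-t_0|^{1/2}$ for $t\le t_0$.

Let $\mu_j$ be the $L^{p,q}$ norm of $f$ on $B_1\times(t_0-r_j^2,t_0-r_{j+1}^2)$. These time intervals are disjoint, so $\|(\mu_j)\|_{\ell^q}\le\cN$. With $\epsilon=\frac2{q_0}-\frac2q>0$, H\"older's inequality gives
\[
\varphi_k\le\sum_{j\ge k}\theta^{\epsilon(j-k)}\mu_j,\qquad\text{and hence}\qquad\|(\varphi_k)\|_{\ell^q}\le C\cN .
\]
Sum \eqref{e:it2}, using $d_j\le C\cN$ in its last term, to obtain
\[
|D\ell_k|\le C\sum_{j\le k}d_j\le C\cN+C\sum_{j\le k}\varphi_j\le C\cN(k+1)^{1-1/q}.
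\]
Therefore $\osc_{Q_{r_k}}u\le C\cN r_k(k+1)^{1-1/q}$, which is the spatial estimate.
\end{proof}

\begin{remark}[Optimality]
Let $h$ be the bounded solution of $h_t-\lambda\Delta h=f_0$ in $\R^{n+1}$ that vanishes for $t\le-1$. Choose $f_0\in C_c^\infty(B_1\times(-1,-\frac14))$ so that $\partial_1h(0,0)=1$ and $h(0,0)\ne0$. Put
\[
u_m=\sum_{k=1}^m2^{-k}h(2^kX,4^kt).
\]
When $\kappa=1$, the sources of the summands have equal norms and disjoint time supports, so $\cN\le Cm^{1/q}$. On the other hand, $u_m(2^{-m}e_1,0)-u_m(0,0)=2^{-m}(m+O(1))$. Thus the spatial modulus is optimal up to a constant factor. A single summand shows the same for the modulus in time.
\end{remark}

\section{The exact range in one space dimension}\label{s:one}

Let $n=1$. Until Theorem \ref{t:one} we assume $1<q\le p<\infty$ and $s:=\sqrt{(p-1)(q-1)}<1$. Put
\[
\nu=\frac pq,\qquad a_\pm=\frac{(1\pm s)^2}{pq}.
\]
Note that $a_+/a_->\Lambda/\lambda$ exactly when $s>\varrho$. The variables $\tau$ and $M$ stand for a time derivative and for minus a second space derivative. For $\tau>0$ set
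\[
U(M,\tau)=\tau^p+\tau^{p-1}M,\qquad\beta=p\tau+(p-2)M,\qquad G:=U_\tau=\tau^{p-2}(\beta+M),
\]
so that $U_{\tau\tau}=(p-1)\tau^{p-3}\beta$. Up to a linear change of variables, $U$ is a branch of Burkholder's function \cite{B}. Both directions of the theorem come from the following computation.

\begin{lemma}\label{l:alg}
For $a$ in a compact subset of $(a_-,a_+)$ there is $c_0>0$ such that
\begin{equation}\label{e:alg}
(\tau+aM)G-\nu U\ge c_0J,\qquad J:=\tau^p+\tau^{p-2}M^2 .
\end{equation}
The left side vanishes when $(a,M/\tau)$ is $(a_-,y_1)$ or $(a_+,y_2)$, where
\[
y_1=\frac{ps}{(p-1)(1-s)}>0,\qquad y_2=-\frac{ps}{(p-1)(1+s)}\in[-1,0).
\]
On these two rays, $U\ge0$ and $G>0$.
\end{lemma}

\begin{proof}
With $y=M/\tau$, the left side is $\tau^p\big[(p-1)ay^2+(pa+p-1-\nu)y+p-\nu\big]$. The discriminant is $p^2(a-a_-)(a-a_+)$, and $y_1,y_2$ are the double roots for $a=a_-,a_+$. We have $y_2\ge-1$ because $s\le p-1$. On the two rays, $G=p\tau^{p-1}/(1\mp s)$.
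\end{proof}

We prove the estimate after discretizing space. On $\R^m$ let
\[
(Lv)_i=\gamma_0(2v_i-v_{i-1}-v_{i+1}),\qquad v_0=v_{m+1}=0,\quad\gamma_0>0 .
\]
This matrix is symmetric and positive definite. Operations on vectors are componentwise. We write $\av v=\frac1m\sum v_i$, $\|v\|=\av{|v|^p}^{1/p}$ and $|v|_\infty=\max|v_i|$.

\begin{lemma}[Monotonicity]\label{l:mon}
Let $p\ne2$, and let $w$ be Lipschitz, nonincreasing and bounded away from zero. Suppose that continuous $\R^m$-valued functions $M,\tau$ satisfy $\tau>0$, $\beta>0$ and
\begin{equation}\label{e:EL}
\dot M=L\tau,\qquad\frac d{dt}(wG)=wL(\tau^{p-1})
\end{equation}
on an interval. Then:
\begin{enumerate}
\item each component of $w\tau^{p-2}$ is nonincreasing;
\item $E:=\av U$ and $wS:=w\av{\tau^{p-1}M}$ are nondecreasing;
\item if $\tau$ stays in a compact subset of $(0,\infty)^m$, then $(2-p)\dot\beta\ge-C\beta$ for some $C$.
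\end{enumerate}
\end{lemma}

\begin{proof}
Since $U_{\tau\tau}>0$, the function $\tau$ is locally Lipschitz. Put $k=-\dot w/w\ge0$ and
\[
R:=\frac{(p-1)\tau^{p-2}L\tau-L(\tau^{p-1})}{(p-1)(p-2)},\qquad\text{so}\qquad R_i=\gamma_0\sum_{j=i\pm1}\int_{\tau_i}^{\tau_j}(\tau_j-\mu)\mu^{p-3}d\mu\ge0 .
\]
The symmetry of $L$ gives $\av{\tau^{p-1}L\tau}=(p-1)\av{\tau R}$. By \eqref{e:EL},
\begin{equation}\label{e:tau}
\beta\dot\tau=\frac{k\tau(\beta+M)}{p-1}-(p-2)\tau^{3-p}R .
\end{equation}
Since $(p-2)(\beta+M)=(p-1)\beta-p\tau$, this can be written as
\[
(p-2)\dot\tau=k\tau-Z,\qquad Z=\frac1\beta\Big(\frac{pk\tau^2}{p-1}+(p-2)^2\tau^{3-p}R\Big)\ge0,
\]
which proves (1). The same identities give
\begin{align*}
\dot E&=\av{G\dot\tau}+(p-1)\av{\tau R}=\av{\frac{k\tau^{p-1}(\beta+M)^2}{(p-1)\beta}}+p\av{\frac{\tau^2R}\beta},\\
\dot S&=(p-1)\av{\tau^{p-2}M\dot\tau+\tau R}=kS+\av{\frac{k\tau^{p-1}M^2}\beta}+p(p-1)\av{\frac{\tau^2R}\beta}.
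\end{align*}
This proves (2). Under the hypothesis of (3), $R\ge c(L\tau)^2$ componentwise. Hence, by Young's inequality and the boundedness of $k$,
\[
(2-p)\dot\beta=p(Z-k\tau)-(p-2)^2L\tau\ge pk\Big(\frac{\tau^2}\beta-\tau\Big)+c\frac{(L\tau)^2}\beta-C|L\tau|\ge-C\beta.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:disc}
Let $q<p$ and $p\ne2$. Let $u\in C^1([0,2];\R^m)$ be nonnegative, with
\[
\dot u+aLu=f,\qquad u(0)=0,
\]
where $f\ge0$ is Lipschitz and all $a_i(t)$ lie in a compact set $K\subset(a_-,a_+)$. Then
\[
\max_{0\le T\le2}\av{u(T)}\le C\int_0^2(1+\|f\|)^q\,dt,
\]
where $C$ depends only on $p$, $q$ and $K$.
\end{proposition}

We linearize the outer power $q/p$ by means of a weight $w(t)$ and minimize over nonincreasing weights. Lemma \ref{l:mon} shows that the optimality condition we need survives this restriction.

\begin{proof}
The parameters $N\ge2$, $\tau_*\in[0,1)$ and $\delta\in(0,1)$ will be chosen in this order. Constants $C_*$ may depend on $m,L,u,f$, but not on these parameters or on $T$.

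\smallskip\noindent\emph{Step 1: the variational problem.}
Put $\omega=(1+\|f\|)^{q-p}$, $w_0=\min\omega$ and $\phi(w)=(\nu-1)w^{-1/(\nu-1)}$. For $\xi\ge0$,
\begin{equation}\label{e:phi}
w\xi^p+\phi(w)\ge\xi^q,\qquad\phi(w)=-(\nu-1)w\phi'(w),\qquad\phi(\omega)=(\nu-1)(1+\|f\|)^q .
\end{equation}
Let $\mathcal W_T$ be the compact set of nonincreasing $w:[0,T]\to[w_0,1]$ with $\operatorname{Lip}w\le\operatorname{Lip}\omega$ and $w(T)\le\omega(T)$.

Let $c_p=(2-p)/p$, so that $\beta>0$ means $\tau>c_pM$. Write $U^b(M,\tau)=U(M,b)+G(M,b)(\tau-b)$, and define on $\R^2$
\[
\tilde U=U^b+\big((\tau_*-\tau)^+\big)^{2p}+\big((c_pM-\tau)^+\big)^{2p},\qquad b=\max\{\tau,\tau_*,c_pM\}.
\]
We take $\tau_*=0$ if $p>2$, and $\tau_*>0$ if $p<2$. Then $\tilde U=U$ on $\Gamma:=\{\tau>\max\{\tau_*,c_pM\}\}$. The function $\tilde U$ is $C^1$, because $\partial_bU^b=U_{\tau\tau}(M,b)(\tau-b)$ vanishes for $b=\tau$ and for $b=c_pM$. Also $\tilde U_\tau(M,\cdot)$ is an increasing bijection of $\R$. Where $\tau<b$ we have $b\le1+|M|$ and $G(M,b)\le C(1+|M|^{p-1})$. It follows that, with $C=C(p)$,
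\begin{equation}\label{e:grow}
\begin{gathered}
\tilde U\ge\tfrac12(\tau^+)^p+\tfrac12(\tau^-)^{2p}-C(1+|M|^p),\\
\tilde U\le C(1+|M|+\tau)^{2p}\quad\text{if }\tau\ge0 .
\end{gathered}
\end{equation}

For $0<T\le2$, let $V(T)$ be the infimum of
\[
\av{\tfrac N2v(0)Lv(0)+v(0)}+\int_0^T\Big(w\av{\tilde U(Lv,\dot v)}+\phi(w)\Big)dt+\delta\av{\Psi\Big(\frac{u(T)-v(T)}\delta\Big)}
\]
over $w\in\mathcal W_T$ and $v\in W^{1,p}(0,T;\R^m)$. If $p>2$, we take $\Psi=\exp$ and require $v(0)=0$. If $p<2$, we take $\Psi=\cosh$ and leave $v(0)$ free. We write $M=Lv$ and $\tau=\dot v$. The choice $v=tu(T)/T$, $w=w_0$ gives
\begin{equation}\label{e:V0}
V(T)\le C_*,\qquad\limsup_{T\to0}V(T)\le1 .
\end{equation}

\smallskip\noindent\emph{Step 2: existence of minimizers.}
We claim that pairs with action at most $C_*$ satisfy
\begin{equation}\label{e:bd}
\sup_t|v|_\infty\le C_*,\qquad N|v(0)|_\infty^2\le C_* .
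\end{equation}
Let $p<2$. We have $\sup_t|v|_\infty\le|v(0)|_\infty+|v(T)|_\infty+\int|\tau^-|_\infty\,dt$. So the term $-C|M|^p$ in \eqref{e:grow} is absorbed by $(\tau^-)^{2p}$ and by the two endpoint terms, which grow at least quadratically. This gives \eqref{e:bd}.

Let $p>2$. We integrate a family of truncation inequalities, in the spirit of \cite{BM}. For $\mu>0$ define, componentwise,
\[
v^\mu(t)=\max_{t\le t'\le T}\big(v(t')-\mu(t'-t)\big),\quad\chi=v^\mu-v,\quad b(t)=\sup_{t'>t}\frac{(v(t')-v(t))^+}{t'-t}.
\]
Then $\chi\ge0$, $\chi(T)=0$ and $\{\chi>0\}=\{b>\mu\}$. Also $b\ge\tau^+$ a.e., and $b\in L^p$ by the maximal theorem. On $\{b>\mu\}$ we have $\dot v^\mu=\mu$, and elsewhere $\dot v^\mu=\tau\le\mu$ a.e. Hence $\chi L\dot v^\mu\ge0$ and $\dot\chi=(\mu-\tau)\mathbf 1_{\{b>\mu\}}$. Integrating by parts,
\begin{gather*}
\int_0^T\av{(\tau-\mu)\mathbf 1_{\{b>\mu\}}M}=\int_0^T\av{\chi L\dot v}=\int_0^T\av{\chi L\dot v^\mu}+\tfrac12\av{\chi L\chi}(0)\ge0,\\
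\int_0^T(\tau-\mu)\mathbf 1_{\{b>\mu\}}=\chi(0)\ge\big(\max_tv-\mu T\big)^+ .
\end{gather*}
Now
\[
U^b(M,\tau)=(p-1)\int_0^b\big(p\mu^{p-2}+(p-2)\mu^{p-3}M\big)(\tau-\mu)\,d\mu,
\]
and among $b\ge\tau^+$ this is largest at $b=\max\{\tau,0,c_pM\}$. By Fubini's theorem,
\[
\int_0^T\av{\tilde U}\ge T^{1-p}\av{(\max_tv)^p}+\int_0^T\av{(\tau^-)^{2p}} .
\]
The same argument shows that $\int_0^t\langle\tilde U\rangle\ge0$ for all $t\le T$. As $w$ is nonincreasing, $\int_0^Tw\langle\tilde U\rangle\ge w_0\int_0^T\langle\tilde U\rangle$, and \eqref{e:bd} follows.

By \eqref{e:grow}, \eqref{e:bd} and convexity in $\tau$, the direct method gives a minimizer $(v,w)$. For bounded $M$, the derivatives of $\tilde U$ are bounded by a multiple of $1+(\tau^+)^p+(\tau^-)^{2p}$, so the Euler--Lagrange equations hold. With $g=w\tilde U_\tau$ they read
\begin{equation}\label{e:g}
\dot g=wL(\tilde U_M),\qquad g(T)=\Psi'\Big(\frac{u(T)-v(T)}\delta\Big),\qquad g(0)=1+NM(0)\ \text{ if }p<2 .
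\end{equation}
In particular $g$ is continuous, and hence so is $\tau$.

\smallskip\noindent\emph{Step 3: all components of $(M,\tau)$ stay in $\Gamma$.}
While they are in $\Gamma$, the system \eqref{e:EL} holds.

Let $p>2$. Since $\tilde U_\tau\le0$ outside $\Gamma$ and $g(T)>0$, all components are in $\Gamma$ at time $T$. Going backward in time, Lemma \ref{l:mon}(1) keeps $\tau$ away from zero. Then Lemma \ref{l:mon}(3) keeps $\beta$ away from zero.

Let $p<2$. Fix $N$ so large that $|M(0)|_\infty\le1$, by \eqref{e:bd}, and that $1+Ny>G(y,c_py)=c_p^{p-2}y^{p-1}$ for all $y>0$. Fix $\bar\tau\in(0,1)$ with $\bar\tau^{p-1}<c_p$ and $(p-1)\bar\tau^{p-2}\ge N/w_0$. Checking the cases $y\le0$, $0<y\le\bar\tau/c_p$ and $y>\bar\tau/c_p$, we find
\[
\frac{1+Ny}{w(0)}>G\big(y,\max\{\bar\tau,c_py\}\big)\qquad\text{for all }y\in\R .
\]
Set $\tau_*=\frac12\bar\tau w_0^{1/(2-p)}$. By \eqref{e:g}, $\tau(0)>\max\{\bar\tau,c_pM(0)\}$. Going forward in time, Lemma \ref{l:mon}(1) gives $\tau\ge2\tau_*$, and Lemma \ref{l:mon}(3) keeps $\beta$ away from zero.

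In both cases there is no exit from $\Gamma$, so Lemma \ref{l:mon} applies on $[0,T]$.

\smallskip\noindent\emph{Step 4: a lower bound for $V$.}
We have $wS\ge-1$ at $t=0$. For $p>2$ this holds because $M(0)=0$. For $p<2$, consider a component with $-1\le M(0)<0$. Either $\tau\le1$, or $w\tau^{p-1}\le wG=g\le1$. In both cases $w\tau^{p-1}M\ge-1$. By Lemma \ref{l:mon}(2),
\begin{equation}\label{e:E}
wE=w\|\tau\|^p+wS\ge w\|\tau\|^p-1\qquad\text{on }[0,T].
\end{equation}
Hence $wE+\phi(w)\ge\|\tau\|^q-1\ge\av\tau-2$, by \eqref{e:phi}. Since $\Psi(z)\ge z$, we conclude that
\begin{equation}\label{e:low}
V(T)\ge\av{u(T)}-2T .
\end{equation}

\smallskip\noindent\emph{Step 5: the growth of $V$.}
Let $T<2$. Extend $v$ beyond $T$ with constant velocity $\tau(T)$, and extend $w$ by $\min\{w(T),\min_{[T,t]}\omega\}$. This gives
\begin{equation}\label{e:step}
V(T+\varepsilon)\le V(T)+\varepsilon H+o(\varepsilon),\qquad H:=wE+\phi(w)+\av{g(\dot u-\tau)},
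\end{equation}
with $H$ evaluated at $T$. The error is uniform in $T$, because $v(T)$, $g(T)$ and $\tau(T)$ are bounded once the parameters are fixed.

Put $z=(u(T)-v(T))/\delta$, so that $\dot u=f-aM-\delta aLz$ at time $T$. By convexity, $\Psi'(z_i)(z_j-z_i)\le\Psi(z_j)\le1+|\Psi'(z_j)|$. Therefore
\[
-\delta\av{agLz}\le C_*\delta\big(1+\av{|g|}\big).
\]
If $p>2$, then $g(T)>0$. If $p<2$, then $g^-\le C_*\tau_*^{p-2}$. So we can fix $\delta$ small enough that the right side is at most $1+\av{g^+}$. Using $f\ge0$ and \eqref{e:alg},
\[
H\le\big[\phi(w)-(\nu-1)wE\big]+w\av{G^+(1+f)-c_0J}+1 .
\]
On $\Gamma$ we have $(G^+)^{p/(p-1)}\le CJ$. For $p>2$ this holds because $\frac p{p-1}<2$, and for $p<2$ because $M<\tau/c_p$. By Young's inequality and $w(T)\le\omega(T)$, the middle term is at most $Cw(1+\|f\|)^p\le C(1+\|f\|)^q$.

It remains to bound the bracket. If $w(T)=\omega(T)$, it is at most $C(1+\|f\|)^q$, by \eqref{e:phi} and \eqref{e:E}. If $w(T)<\omega(T)$, we claim that $E(T)\ge-\phi'(w(T))$, which makes the bracket nonpositive. Otherwise $E(T)<-\phi'(l)$ for some $l\in(w(T),\omega(T))$. Since $E$ is nondecreasing, the function $\xi\mapsto\xi E(t)+\phi(\xi)$ is then strictly decreasing on $(0,l]$ for every $t\le T$. Replacing $w$ by $\max\{w,l\}\in\mathcal W_T$ would lower the action, a contradiction.

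Thus $H\le C(1+\|f(T)\|)^q$. Sum \eqref{e:step} over fine partitions, and use \eqref{e:V0} and \eqref{e:low}.
\end{proof}

The counterexample is a relative of the staircase laminates in \cite{AFS,DL}. Here the oscillations in time are shared by all points of space, and for $q<p$ both spatial phases keep splitting. To reach the endpoint we leave a small source at each step, a device also used in \cite{CTW}.

\begin{proposition}\label{p:cex}
If $s\le\varrho$, then $\mathrm W(p,q)$ fails.
\end{proposition}

\begin{proof}
Choose $\gamma>0$ with $[\gamma a_-,\gamma a_+]\subset[\lambda,\Lambda]$, and put $\Phi(M,\tau)=\tau+\min\{a_-M,a_+M\}$. Now $\av\cdot$ and $\|\cdot\|$ denote the mean and the normalized $L^p$ norm on $I=(-1,1)$. For $M,\tau\in L^\infty(I)$ set
\[
\cV(M,\tau)=\sup_{T>0}\ \inf_{\varphi\in C_c^\infty(I\times(0,T))}\frac1T\int_0^T\big\|\Phi(M-\gamma\varphi_{XX},\tau+\varphi_t)^+\big\|^q\,dt .
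\]
We may equally use the $W^{2,1,p}$ closure of the test functions. Clearly $\cV\le\|\Phi^+\|^q$, and $\cV^{1/q}$ is Lipschitz for the $L^p\times L^p$ norm. We need two further properties.

\emph{$\cV$ is convex in $\tau$.} Let $\tau=(1-\vartheta)\tau'+\vartheta\tau''$. By continuity we may assume $\tau'-\tau''\in C_c^\infty(I)$. Take $\varphi=\zeta(t)(\tau'-\tau'')$, where $\zeta$ is a fine sawtooth function with slopes $\vartheta$ and $\vartheta-1$. Then $\varphi_{XX}$ is uniformly small, and $\tau+\varphi_t$ alternates between $\tau'$ and $\tau''$. Add an almost optimal test function on each subinterval.

\emph{$\cV$ is weakly-$*$ sequentially lower semicontinuous in $M$.} Let $M_j\rightharpoonup M$. Integrating twice, subtracting a cubic polynomial and smoothing, we find $\psi_j\in C_c^\infty(I)$ with $\psi_j\to0$ uniformly and $\|M-\gamma\psi_j''-M_j\|\to0$. Take $\varphi=\zeta(t)\psi_j$, where $\zeta$ is a cutoff equal to $1$ on an interval of length $(1-\epsilon)T$, and add an almost optimal test function on that interval. Letting $j\to\infty$ gives $\cV(M,\tau)\le\liminf\cV(M_j,\tau)+C\epsilon$.

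Let $\mathcal K$ be the class of pairs with $\tau>0$ and $M/\tau\in\{y_1,y_2\}$ a.e. By Lemma \ref{l:alg}, on $\mathcal K$ we have $\Phi=\nu U/G\ge0$. By homogeneity, for $0\le\varepsilon\le1$,
\[
\Phi^p\le CU,\qquad U(M,\tau+\varepsilon\Phi)\le(1+\nu\varepsilon+C\varepsilon^2)U(M,\tau).
\]
So the least constant $A$ with $\cV\le A\av U^{1/\nu}$ on $\mathcal K$ is finite. Given $(M,\tau)\in\mathcal K$ and $\varepsilon,\delta\in(0,1)$, put
\[
\tau'=\tau+\varepsilon(1-\delta)\Phi,\qquad\tau''=\tau-(1-\delta)\Phi,\qquad\text{so that}\quad(1+\varepsilon)\tau=\tau'+\varepsilon\tau'' .
\]
Since $\Phi(M,\tau'')=\delta\Phi(M,\tau)$, we have $\cV(M,\tau'')\le C\delta^q\av U^{1/\nu}$. Since $y_2\tau'\le M\le y_1\tau'$, the function $M$ is a weak-$*$ limit of functions $M_j$ with $(M_j,\tau')\in\mathcal K$. As $U$ is affine in $M$, it follows that $\cV(M,\tau')\le A\av{U(M,\tau')}^{1/\nu}$. Convexity now gives
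\[
(1+\varepsilon)A\le\big(1+\varepsilon(1-\delta)+C\varepsilon^2\big)A+C\varepsilon\delta^q .
\]
Letting $\varepsilon\to0$ yields $A\le C\delta^{q-1}$. Hence $A=0$, and in particular $\cV(y_1,1)=0$.

Take $T=\min\{1,y_1/(2\gamma)\}$ and consider $\underline u=t-y_1X^2/(2\gamma)+\varphi$ on $I\times(0,T)$. It is nonpositive on the parabolic boundary, and $\underline u(\cdot,T)\ge T/2$ on a fixed interval around $0$. By the choice of $\varphi$, and then of a smooth $a\in[\lambda,\Lambda]$, the function $f=(\underline u_t-a\underline u_{XX})^+$ has arbitrarily small $L^{p,q}$ norm. Translate the strip to $I\times(-T,0)\subset\cC_1$. The potential $z$ of $f$ dominates $\underline u$ there, so the weak Harnack inequality gives $\inf_{\cD_1}z\ge c$, with $c>0$ independent of $\varphi$ and $a$.
\end{proof}

\begin{theorem}\label{t:one}
Let $n=1$, $\lambda<\Lambda$, $1\le p,q\le\infty$ and $\frac1p+\frac2q<2$. Then $(p,q)$ is admissible if and only if
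\[
(p-1)\big(\min\{p,q\}-1\big)>\varrho^2 .
\]
In this range the estimates of Theorems \ref{t:reg} and \ref{t:log} hold. Outside it, solutions of Pucci's equation with $\cN\le2$ have no common interior modulus of continuity.
\end{theorem}

\begin{proof}
Suppose the inequality holds. By Lemma \ref{l:tel} it suffices to prove $\mathrm W(p,q)$. Lowering the exponents, we may assume $1<q<p<\infty$, $p\ne2$ and $\varrho<s<1$. Then $[\lambda,\Lambda]\subset(\gamma a_-,\gamma a_+)$ for some $\gamma>0$.

Let $0\le f\in C_c^\infty(\cC_1)$ with $\|f\|_{L^{p,q}}=1$, and let $z$ be its potential, which is smooth up to the boundary. Discretize space with mesh $h=2/(m+1)$, taking $\gamma_0=\gamma h^{-2}$ and $a_i=a(-1+ih,\cdot)/\gamma$. By consistency and the discrete maximum principle, the discrete solutions are nonnegative and converge uniformly to $z$. The constant in Proposition \ref{p:disc} does not depend on the mesh, so $\int_{-1}^1z(X,t)\,dX\le C$ for all $t$. This gives $\mathrm W(p,q)$.

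Conversely, let $(p,q)$ be admissible. Then $q>1$, and we may assume $p<\infty$. If $q\le p$, the inequality follows from Lemma \ref{l:tel} and Proposition \ref{p:cex}. If $q>p$ and the inequality failed, then $p\le1+\varrho$, and $(1+\varrho,\infty)$ would be admissible. Lemma \ref{l:shift} would give $\mathrm W(1+\varrho,1+\varrho)$, contradicting Proposition \ref{p:cex}. The last two assertions follow from Theorems \ref{t:reg} and \ref{t:log}.
\end{proof}

\begin{remark}
For $n=1$ we have $\mathcal I=(1+\varrho,\infty]$. When $q<p<\infty$, the interpolation in Theorem \ref{t:range}(1) requires $q-1>\varrho/(p-\varrho)$. The true threshold $\varrho^2/(p-1)$ is strictly smaller for every $p>1+\varrho$.
\end{remark}

\begin{remark}
The range cannot be described by $\kappa$ alone, however close $\Lambda/\lambda>1$ is to $1$. For $n=1$, the pair $(1+\varrho,\infty)$ has $\kappa<1$ and gives no modulus of continuity, whereas the pairs $(\infty,q)$ with $1<q<2$ give H\"older estimates for every $\kappa\in(1,2)$.
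\end{remark}

\end{document}
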